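\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=1.25in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\M}{\mathcal M}
\newcommand{\II}{\mathcal I}
\newcommand{\vv}{\underline v}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\cD}{\prescript{c}{}{D}}
\newcommand{\aD}{\prescript{a}{}{D}}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

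\title[The supersymmetry criterion for bow varieties]{A short proof of the supersymmetry criterion for bow varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gaibisso proved that a bow diagram of affine type A has a non-empty bow variety exactly when it is supersymmetric, and gave three further combinatorial forms of this condition. We give a short, self-contained proof of the whole theorem. A Hanany--Witten class is encoded by one function on $\ZZ^2$. A rank inequality shows that this function is non-negative whenever the moment map equation has a solution. Subtracting its column minima produces a supersymmetric brane diagram, and such a diagram specifies the Jordan blocks of a solution. The proof also gives an explicit test for supersymmetry with one inequality for each pair of 5-branes of different types.
\end{abstract}

\maketitle
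\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation and key ideas}
Cherkis' bow varieties \cite{Che11} describe instantons on the Taub--NUT space. In affine type A, Nakajima and Takayama \cite{Tak16,NT17} constructed them by linear algebra from a \emph{bow diagram}, which is a circle carrying 5-branes of two types and a dimension on each arc between them. Some diagrams have no non-empty bow variety for any value of the parameters. Gaibisso conjectured \cite[\S4.4]{Gai24} and then proved \cite{Gai25} that these are precisely the diagrams which break supersymmetry in the sense of Hanany and Witten \cite{HW97}.

The proof in \cite{Gai25} is the only one we know. It reduces affine diagrams to finite type and treats finite type by induction on the number of arrows. It then builds points of bow varieties one dimension at a time, transporting them by the Hanany--Witten isomorphisms of \cite[Proposition 7.1]{NT17}. The stratum condition needs a second reduction to finite type, which uses weights of affine Lie algebras.

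The proof below uses none of these tools and quotes no theorem on bow varieties. We record all the dimensions occurring in a Hanany--Witten class as the values of one function $R\colon\ZZ^2\to\ZZ$, and make three observations.
\begin{enumerate}
\item Given a solution of the moment map equation, every value of $R$ is an upper bound for the rank of some matrix. Hence $R\geq0$.
\item If $R\geq0$, subtract from $R$ its minimum on each column. The result is the function of a balanced diagram. This gives both the stratum condition and a supersymmetric brane diagram.
\item In a supersymmetric brane diagram, let the fixed D3-branes ending on one D5-brane form one Jordan block. Supersymmetry says that the size of this block changes by at most one across an NS5-brane, which is what is needed to solve the moment map equation.
\end{enumerate}

Several ingredients have predecessors. In finite type, Rim\'anyi and Shou \cite[\S2]{RS20} draw a diagram as a lattice path and a Hanany--Witten transition as a move across one box, and they read off dimensions by counting boxes. Their setting is that of the Gale--Ryser theorem. Observation (2) is a discrete Legendre transform, and it replaces the greedy construction in Step 5 of \cite{Gai25}. Working on the universal cover with one summand for each D5-brane comes from the description of torus fixed points by Maya, tie and butterfly diagrams \cite[Appendix A]{Nak18}, \cite{RS20,GR24}. Observation (3) is a variant of that construction which allows unfixed D3-branes. Observation (1) extends the inequality for a single transition in \cite[Corollary 3.14]{SW23} and \cite[Corollary 4.17]{Gai24}. The linear algebra we use is close to classical facts on the Jordan forms of $CD$ and $DC$ \cite{Fla51} and of rank one perturbations (see \cite{BLMT14}). Finally, supersymmetry is also compared with non-negativity of ranks in the physics of duality cascades \cite{FMS22}.

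\subsection{Overview}
The result we prove is the main theorem of \cite{Gai25}. All terms are defined in Sections \ref{s.diagrams} and \ref{s.hw}.

\begin{Theorem}[Gaibisso]\label{main}
For a bow diagram of affine type A with integer dimensions, each of the following conditions implies all the others.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The variety $\M_{0,0}$ is non-empty.
\item The variety $\M_{\lambda,\theta}$ is non-empty for some $(\lambda,\theta)\in\CC^\II\times\ZZ^\II$.
\item All diagrams in its Hanany--Witten class have non-negative dimensions, that is, they originate from brane diagrams.
\item The supersymmetry inequalities hold for every separated diagram in its Hanany--Witten class.
\item The diagram is supersymmetric.
\item The stratum condition holds.
\end{enumerate}
\end{Theorem}

The proof also shows that (d) and (f) may be checked on any one separated diagram of the class.

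Section \ref{s.diagrams} fixes the definitions. Section \ref{s.hw} introduces $R$ and identifies both (c) and (d) with the condition $R\geq0$. Section \ref{s.proof} completes the proof in four steps. Section \ref{s.test}, which is not needed for the proof, gives the finite test and two examples.

\section{Diagrams, supersymmetry and bow varieties}\label{s.diagrams}

\subsection{Brane and bow diagrams}
Mark $n+w\geq1$ distinct points, called \emph{5-branes}, on a circle oriented anticlockwise. Of these, $n$ are \emph{NS5-branes} or \emph{arrows}, drawn $\bigcirc$, and $w$ are \emph{D5-branes} or \emph{x-points}, drawn $\times$. The arcs between consecutive 5-branes are the \emph{segments}. The arcs between consecutive arrows are the \emph{wavy lines}, and $\II$ denotes the set of wavy lines.

\begin{Definition}
A \emph{bow diagram} is such a marked circle with an integer $v_\zeta$, the \emph{dimension}, on each segment $\zeta$. A \emph{brane diagram} is such a marked circle with finitely many \emph{D3-branes}, which are immersed arcs with both ends on 5-branes.
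\end{Definition}

A brane diagram gives rise to the bow diagram in which $v_\zeta$ is the number of times the D3-branes pass over $\zeta$. The bow diagrams that originate in this way are those with $\vv=(v_\zeta)\geq0$.

We will mostly work on the universal cover of the circle. There the 5-branes form a periodic sequence, the D3-branes lift to intervals, and $v_\zeta$ is the number of these intervals covering any given lift of $\zeta$.

\subsection{Supersymmetry}
A D3-brane is \emph{fixed} if it joins an NS5-brane to a D5-brane, and \emph{unfixed} otherwise. We orient a fixed D3-brane away from its NS5 end.

\begin{Definition}
A brane diagram is \emph{supersymmetric} if no two fixed D3-branes have the same endpoints, the same direction and the same number of full loops. A bow diagram is \emph{supersymmetric} if some supersymmetric brane diagram gives rise to it.
\end{Definition}

The endpoints, direction and number of loops of a fixed D3-brane amount to the pair of endpoints of a lift, up to deck transformations. So a brane diagram is supersymmetric exactly when, \emph{on the universal cover, each NS5-brane is joined to each D5-brane by at most one D3-brane}.

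\subsection{Bow varieties}
We follow \cite[\S2.2]{NT17}. If some $v_\zeta$ is negative, all bow varieties of the diagram are empty by convention. Otherwise put $V_\zeta=\CC^{v_\zeta}$, and at a given 5-brane write $V^-$ and $V^+$ for the spaces just before and just after it. Consider the variety of the following data.
\begin{itemize}
\item At each arrow, linear maps $C\colon V^-\to V^+$ and $D\colon V^+\to V^-$. Here we put $B^-=-DC$ and $B^+=-CD$.
\item At each x-point, a \emph{triangle}. This consists of endomorphisms $B^\pm$ of $V^\pm$ and linear maps $A\colon V^-\to V^+$, $a\colon\CC\to V^+$, $b\colon V^-\to\CC$ such that
\begin{gather*}
B^+A-AB^-+ab=0,\tag{T}\\
\text{$\Ker A\cap\Ker b$ contains no non-zero $B^-$-invariant subspace,}\tag{S1}\\
\text{$\Ima A+\Ima a$ lies in no proper $B^+$-invariant subspace.}\tag{S2}
\end{gather*}
\end{itemize}
With this notation the moment map for $\mathcal G=\prod_\zeta\GL(V_\zeta)$ has the same form on all segments. If $\zeta$ runs from the 5-brane $\beta$ to the 5-brane $\beta'$, then
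\[
\mu_\zeta=B^-_{\beta'}-B^+_\beta .
\]
A parameter $\lambda\in\CC^\II$ puts a scalar $\lambda_\zeta$ on the first segment of each wavy line, and $\lambda_\zeta=0$ on the other segments. A parameter $\theta\in\ZZ^\II$ defines a character of $\mathcal G$. The \emph{bow variety} is the GIT quotient $\M_{\lambda,\theta}=\mu^{-1}(\lambda)/\!\!/_\theta\,\mathcal G$. We need only two immediate consequences of this definition: $\M_{\lambda,\theta}\neq\varnothing$ implies $\mu^{-1}(\lambda)\neq\varnothing$, and $\mu^{-1}(0)\neq\varnothing$ implies $\M_{0,0}\neq\varnothing$.

\section{Hanany--Witten transitions and the dimension function}\label{s.hw}

\subsection{The dimension function}
A \emph{Hanany--Witten transition} exchanges an arrow and an adjacent x-point by the rule
\begin{equation}\label{hw}
v^-\ \bigcirc\ v\ \times\ v^+\quad\longleftrightarrow\quad v^-\ \times\ v'\ \bigcirc\ v^+,
\qquad v+v'=v^-+v^++1 .
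\end{equation}
Diagrams connected by a sequence of transitions are \emph{equivalent}, and form a \emph{Hanany--Witten class}.

Assume $n,w\geq1$. On the universal cover, number the arrows $e_r$ and the x-points $x_s$ by $r,s\in\ZZ$ in increasing order. To a lifted segment lying between $e_i$ and $e_{i+1}$ and between $x_j$ and $x_{j+1}$, attach the point $(i,j)\in\ZZ^2$, in \emph{column} $i$ and \emph{row} $j$. These points form a lattice path. The arrow $e_r$ is its horizontal step from $(r-1,y_r)$ to $(r,y_r)$ for some $y_r$, and $x_s$ is its vertical step from row $s-1$ to row $s$. Thus the path is
\[
\Gamma_y=\{(i,j)\mid y_i\leq j\leq y_{i+1}\},\qquad\text{where } y_r\leq y_{r+1}\text{ and } y_{r+n}=y_r+w .
\]
We call any path of this form a \emph{periodic path}. It meets every row and every column. A function on it which is invariant under translation by $(n,w)$ defines a bow diagram.

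\begin{Lemma}\label{L.R}
The dimensions of a bow diagram extend uniquely from its path $\Gamma_y$ to a function $R\colon\ZZ^2\to\ZZ$ such that
\begin{equation}\label{square}
R(i+1,j)+R(i,j+1)=R(i,j)+R(i+1,j+1)+1 .
\end{equation}
This \emph{dimension function} satisfies $R(i+n,j+w)=R(i,j)$. The diagrams in the Hanany--Witten class are exactly the restrictions of $R$ to periodic paths. In particular, condition \textup{(c)} holds if and only if $R\geq0$ on $\ZZ^2$.
\end{Lemma}

\begin{proof}
The solutions of \eqref{square} are the functions
\begin{equation}\label{fg}
R(i,j)=f(i)+g(j)-ij .
\end{equation}
Each difference $f(r)-f(r-1)$ or $g(s)-g(s-1)$ is prescribed by exactly one step of $\Gamma_y$, and the value at one point fixes the remaining constant. This gives existence and uniqueness, and periodicity follows from uniqueness.

A transition moves a corner of the path, together with its translates, to the opposite corner of a unit square. Rule \eqref{hw} is \eqref{square} for that square, so the new diagram is again a restriction of $R$.

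Conversely, any two periodic paths $\Gamma_y\neq\Gamma_{y'}$ are connected by such moves. By symmetry we may assume $y_r<y'_r$ for some $r$. Replace $r$ by the largest index at which $y$ takes the same value. Then $y_r<y'_r$ still holds, and $y_r<y_{r+1}$. Raising $y$ by one on $r+n\ZZ$ is therefore a transition, and it decreases $\sum_{l=1}^n|y_l-y'_l|$. We conclude by induction.

The last assertion holds because every point of $\ZZ^2$ lies on a periodic path.
\end{proof}

Put $N=R(0,w)-R(0,0)$. Then
\begin{equation}\label{shift}
R(i,j+w)-R(i,j)=N+nj-wi .
\end{equation}
Indeed, by \eqref{fg} the left side drops by $w$ when $i$ increases by one. It also equals $R(i-n,j)-R(i,j)$, so it grows by $n$ when $j$ increases by one.

\subsection{Supersymmetry inequalities}
A diagram is \emph{separated} if all its x-points lie on one wavy line. By Lemma \ref{L.R}, every class contains such diagrams. We label their dimensions, in anticlockwise order, as
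\[
v_n\ \bigcirc\ \cdots\ \bigcirc\ v_1\ \bigcirc\ v_0\ \times\ v_{-1}\ \times\ \cdots\ \times\ v_{-w},
\]
where $v_n=v_{-w}$ is the dimension of a single segment.

\begin{Definition}[\cite{Gai25}]
The \emph{supersymmetry inequalities} of a separated diagram are
\begin{align*}
\cD^t_{s,k}&\coloneqq Q^t_{s,k}+v_s+v_{-k}+(t-1)v_{-w}-tv_0\geq0,\\
\aD^t_{n+1-s,w+1-k}&\coloneqq Q^t_{s,k}+v_{n-s}+v_{-(w-k)}+(t-1)v_0-tv_{-w}\geq0,
\end{align*}
for $0\leq s\leq n$, $0\leq k\leq w$ and $t\geq1$, where
\[
Q^t_{s,k}=sk+(t-1)(sw+kn)+\tfrac12(t-1)(t-2)wn .
\]
\end{Definition}

\begin{Lemma}\label{L.ineq}
Let $n,w\geq1$. A separated diagram satisfies the supersymmetry inequalities if and only if $R\geq0$. Hence \textup{(c)} and \textup{(d)} are equivalent.
\end{Lemma}

\begin{proof}
Number the lifts so that $v_s=R(-s,0)$ and $v_{-k}=R(0,k)$. Then $N=v_{-w}-v_0$, and \eqref{fg} gives $R(-s,k)=sk+v_s+v_{-k}-v_0$. Applying \eqref{shift} $t-1$ times, we get
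\[
R\bigl(-s,k+(t-1)w\bigr)=R(-s,k)+\sum_{m=0}^{t-2}\bigl(N+n(k+mw)+ws\bigr)=\cD^t_{s,k}.
\]
The function $(i,j)\mapsto R(-i-n,-j)$ is also periodic and satisfies \eqref{square}. Its values at $(-s,0)$ and $(0,k)$ are $v_{n-s}$ and $v_{-(w-k)}$. The same computation therefore gives
\[
R\bigl(s-n,-k-(t-1)w\bigr)=\aD^t_{n+1-s,w+1-k}.
\]
So the inequalities say that $R\geq0$ on the strip $-n\leq i\leq0$, whose translates by multiples of $(n,w)$ cover $\ZZ^2$.
\end{proof}

\subsection{The stratum condition}
A diagram is \emph{balanced} if the two dimensions adjacent to each arrow are equal. A \emph{subdiagram} is obtained by replacing $\vv$ with some $\vv'\leq\vv$.

\begin{Definition}[\cite{Gai25}]
The \emph{stratum condition} asks that every separated diagram in the class have a subdiagram which
\begin{enumerate}[label=(\roman*)]
\item has the same difference of dimensions across each x-point,
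\item is supersymmetric, and
\item is equivalent to a balanced diagram.
\end{enumerate}
\end{Definition}

\section{Proof of the main theorem}\label{s.proof}

The implication (a)$\Rightarrow$(b) is trivial, and (c)$\Leftrightarrow$(d) is Lemma \ref{L.ineq}. The four steps below prove
\[
\text{(b)}\xRightarrow{\ \text{Step 1}\ }\text{(c)}\xRightarrow{\ \text{Step 2}\ }\text{(e)}\xRightarrow{\ \text{Step 3}\ }\text{(a)},
\qquad\qquad
\text{(c)}\xLeftrightarrow{\ \text{Step 4}\ }\text{(f)} .
\]

\begin{Remark}
Suppose $nw=0$. There are no transitions, and both (c) and (d) reduce to $\vv\geq0$. So does (e), because no D3-brane is fixed. Condition (f) implies $\vv\geq0$. For the converse, take as subdiagram the diagram itself if $n=0$, and $\vv'=0$ if $w=0$. Finally, (b) implies $\vv\geq0$ by convention, and Step 3 is valid for all $n$ and $w$. We may therefore assume $n,w\geq1$ in Steps 1, 2 and 4.
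\end{Remark}

\subsection{Proof of Step 1}
We show that $\mu^{-1}(\lambda)\neq\varnothing$ implies $R\geq0$.

\begin{Lemma}\label{L.kernel}
For every triangle and every monic $F\in\CC[z]$,
\[
\bigl|\dim\Ker F(B^+)-\dim\Ker F(B^-)\bigr|\leq\deg F .
\]
\end{Lemma}

\begin{proof}
Let $S$ be the space of $u\in\Ker F(B^-)$ such that $b(B^-)^mu=0$ for $0\leq m<\deg F$. It has codimension at most $\deg F$ in $\Ker F(B^-)$. Since $F(B^-)$ vanishes on $S$, these equations hold for all $m\geq0$. Thus $S$ is $B^-$-invariant and contained in $\Ker b$.

By (T), we have $B^+A=AB^-$ on $S$. Hence $A(S)\subset\Ker F(B^+)$, and $S\cap\Ker A$ is $B^-$-invariant, so it is zero by (S1). This proves
\[
\dim\Ker F(B^+)\geq\dim S\geq\dim\Ker F(B^-)-\deg F .
\]
For the other inequality, apply this argument to $\bigl(A^t,(B^+)^t,(B^-)^t,-b^t,a^t\bigr)$ in place of $(A,B^-,B^+,a,b)$. This tuple satisfies (T), and it satisfies (S1) by taking annihilators in (S2).
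\end{proof}

Lift a point of $\mu^{-1}(\lambda)$ to the universal cover. Since the cover is a line, we can choose scalars $c_\beta$ for the lifted 5-branes with $c_\beta-c_{\beta'}=\lambda_\zeta$ whenever $\zeta$ runs from $\beta$ to $\beta'$. The moment map equation then gives one endomorphism
\[
B_\zeta\coloneqq B^+_\beta+c_\beta=B^-_{\beta'}+c_{\beta'}
\]
for each lifted segment, that is, for each point $\zeta$ of the path $\Gamma_y$ of the diagram.

Let $\zeta,\zeta'$ be the two segments adjacent to a lifted 5-brane $\beta$, in either order, and let $F$ be monic. We claim that
\begin{align}
\rk\bigl((B_{\zeta'}-c_\beta)F(B_{\zeta'})\bigr)&\leq\rk F(B_\zeta)&&\text{if $\beta$ is an arrow,}\label{r.arrow}\\
\rk F(B_{\zeta'})&\leq\rk F(B_\zeta)+v_{\zeta'}-v_\zeta+\deg F&&\text{if $\beta$ is an x-point.}\label{r.x}
\end{align}
At an arrow, up to exchanging $C$ and $D$, we have $B_\zeta=c_\beta-DC$ and $B_{\zeta'}=c_\beta-CD$. So $(B_{\zeta'}-c_\beta)F(B_{\zeta'})=-C\,F(B_\zeta)\,D$, which gives \eqref{r.arrow}. Inequality \eqref{r.x} is Lemma \ref{L.kernel} for the polynomial $F(z+c_\beta)$.

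\begin{Proposition}
Fix $i\in\ZZ$. Let $F_r(z)$ be the product of the factors $z-c_e$ over the $|r-i|$ arrows $e$ between columns $i$ and $r$. Then
\begin{equation}\label{bound}
\rk F_r\bigl(B_{(r,s)}\bigr)\leq R(i,s)\qquad\text{for all }(r,s)\in\Gamma_y .
\end{equation}
\end{Proposition}

\begin{proof}
At a point of $\Gamma_y$ in column $i$, we have $F_i=1$ and \eqref{bound} is an equality. Walk from this point along $\Gamma_y$ in either direction. A horizontal step moves away from column $i$, so it preserves \eqref{bound} by \eqref{r.arrow}. On a vertical step from $(r,s)$ to $(r,s')$ we have $\deg F_r=(r-i)(s'-s)$. By \eqref{r.x} and \eqref{fg}, the left side of \eqref{bound} then increases by at most
\[
R(r,s')-R(r,s)+(r-i)(s'-s)=R(i,s')-R(i,s).\qedhere
\]
\end{proof}

The path meets every row and $i$ is arbitrary. Hence $R\geq0$, which is (c).

\subsection{Proof of Step 2}
We show that a diagram with $R\geq0$ is supersymmetric. Write $m_+=\max(m,0)$.

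\begin{Proposition}\label{P.normal}
Suppose $R\geq0$. Then there are an $n$-periodic function $p\geq0$, a $w$-periodic function $q\geq0$, both integer-valued, and a periodic path $\Gamma_k$ such that
\begin{equation}\label{normal}
R(i,j)=p(i)+q(j)+\sum_{r\leq i}(k_r-j)_++\sum_{r>i}(j-k_r)_+ .
\end{equation}
In particular, $R(i,j)=p(i)+q(j)$ on $\Gamma_k$.
\end{Proposition}

\begin{proof}
Put
\[
p(i)=\min_jR(i,j),\qquad W(i,j)=R(i,j)-p(i).
\]
Then $p$ is non-negative and $n$-periodic. The function $W$ is non-negative, is invariant under translation by $(n,w)$, and has a zero $(i,j_i)$ in each column. By \eqref{fg} there are integers $k_i$ with
\begin{equation}\label{k}
W(i,j)-W(i-1,j)=k_i-j\qquad\text{for all }j,
\end{equation}
and the periodicity of $W$ gives $k_{i+n}=k_i+w$. Since $W(i\pm1,j_i)\geq0=W(i,j_i)$, we have
\[
k_i\leq j_i\leq k_{i+1}.
\]
So $k$ defines a periodic path, and the two sums in \eqref{normal} are finite.

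Let $U(i,j)$ be the total of these two sums. It is periodic, it vanishes on $\Gamma_k$, and
\[
U(i,j)-U(i-1,j)=(k_i-j)_+-(j-k_i)_+=k_i-j .
\]
By \eqref{k}, the difference $W-U$ is a function $q(j)$ of the row alone, and $q$ is $w$-periodic. Evaluating at a point of $\Gamma_k$ in row $j$ shows that $q(j)\geq0$.
\end{proof}

Let $\Gamma_y$ be the path of the given diagram. On its universal cover, place
\begin{itemize}
\item $p(i)$ D3-branes from $e_i$ to $e_{i+1}$, for each $i$;
\item $q(j)$ D3-branes from $x_j$ to $x_{j+1}$, for each $j$;
\item one D3-brane between $e_r$ and $x_s$ whenever $\min(y_r,k_r)<s\leq\max(y_r,k_r)$.
\end{itemize}
This configuration is periodic and joins each NS5-brane to each D5-brane at most once. So it descends to a supersymmetric brane diagram.

We count the D3-branes covering a segment $(i,j)\in\Gamma_y$. The unfixed ones contribute $p(i)+q(j)$. If $r\leq i$, then $y_r\leq j$, and a D3-brane between $e_r$ and $x_s$ covers the segment exactly when $s>j$. There are $(k_r-j)_+$ of these. If $r>i$, then $y_r\geq j$, the condition is $s\leq j$, and there are $(j-k_r)_+$. By \eqref{normal}, the total is $R(i,j)$. This proves (e).

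\subsection{Proof of Step 3}
We construct a point of $\mu^{-1}(0)$ from a supersymmetric brane diagram. It suffices to make each $V_\zeta$ into a $\CC[z]$-module and to find, separately at each 5-brane, data for which $B^-$ and $B^+$ are the actions of $z$. The existence of such data depends only on the isomorphism classes of the modules $V^-$ and $V^+$. Write $J_m=\CC[z]/(z^m)$.

\begin{Lemma}\label{L.local}
Let $V^-$ and $V^+$ be finite-dimensional $\CC[z]$-modules, and let $B^\pm$ be the actions of $z$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Suppose $(V^-,V^+)$ is a direct sum of pairs of the forms $(K,K)$, $(J_{m+1},J_m)$ and $(J_m,J_{m+1})$, with $m\geq0$. Then there are $C$ and $D$ with $B^-=-DC$ and $B^+=-CD$.
\item Suppose $V^-=K\oplus\CC[z]/(F)$ and $V^+=K\oplus\CC[z]/(G)$, with $F$ and $G$ monic. Then $B^\pm$ are part of a triangle.
\end{enumerate}
\end{Lemma}

\begin{proof}
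(i) On $(K,K)$ take $C=\mathrm{id}$ and $D=-z$. On the other pairs use the projection $J_{m+1}\to J_m$ and multiplication by $-z$ from $J_m$ to $J_{m+1}$.

(ii) Let $A$ be the identity on $K$, and let $b$ vanish on $K$. Represent the elements of $\CC[z]/(F)$ by polynomials $u$ of degree less than $d=\deg F$, and set
\[
Au=u\bmod G,\qquad bu=\text{the coefficient of $z^{d-1}$ in $u$},\qquad a(1)=-F\bmod G .
\]
Since $B^-u$ is represented by $zu-(bu)F$, equation (T) holds. We have $\Ker A\subset\CC[z]/(F)$, and $b(B^-)^{d-1-m}u\neq0$ for a non-zero $u$ of degree $m$. This gives (S1). Finally, $\Ima A+\Ima a$ contains $K$ and $1\bmod G$, the latter being $A(1)$ if $d>0$ and $-a(1)$ if $d=0$. These generate the module $V^+$, which gives (S2).
\end{proof}

Now lift the brane diagram to the universal cover. Among the D3-branes covering a lifted segment $\zeta$, let $p_\zeta$ be the number joining two NS5-branes, let $q_\zeta$ be the number joining two D5-branes, and let $m_\zeta(x)$ be the number of fixed ones ending on the lifted x-point $x$. Define
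\begin{equation}\label{module}
V_\zeta=J_1^{\oplus p_\zeta}\ \oplus\ \CC[z]/\bigl((z-1)^{q_\zeta}\bigr)\ \oplus\ \bigoplus_xJ_{m_\zeta(x)} .
\end{equation}
This module has dimension $v_\zeta$, and its isomorphism class does not depend on the lift of the segment.

Across an arrow, $q_\zeta$ does not change. Each $m_\zeta(x)$ changes by at most one, by supersymmetry, and the change in $p_\zeta$ contributes pairs $(J_1,J_0)$ or $(J_0,J_1)$. So Lemma \ref{L.local}(i) applies.

Across an x-point $x$, only $q_\zeta$ and $m_\zeta(x)$ can change. On each side, the two corresponding summands together form the cyclic module $\CC[z]/\bigl((z-1)^{q_\zeta}z^{m_\zeta(x)}\bigr)$. So Lemma \ref{L.local}(ii) applies.

Hence $\mu^{-1}(0)\neq\varnothing$, which gives (a).

\subsection{Proof of Step 4}
Suppose $R\geq0$, and let $W=R-p$ be as in the proof of Proposition \ref{P.normal}. It is periodic and satisfies \eqref{square}, so it is the dimension function of its restriction to any periodic path. Restrict it to the path of any separated diagram in the class. Since $p\geq0$ depends only on the column, we obtain a subdiagram with the same differences across x-points. This subdiagram is supersymmetric by Step 2, because $W\geq0$. By Lemma \ref{L.R} it is equivalent to the restriction of $W$ to $\Gamma_k$, which is balanced by \eqref{k}. Thus (f) holds.

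Conversely, suppose that one separated diagram in the class has a supersymmetric subdiagram with the same differences across x-points. Let $R'$ be the dimension function of this subdiagram. Steps 3 and 1 give $R'\geq0$. By \eqref{fg}, the difference $R-R'$ is the sum of a function of $i$ and a function of $j$. It does not change along the vertical steps of the path, so it depends on $i$ alone. It is non-negative on the path, which meets every column. Therefore $R\geq R'\geq0$, and (c) holds.

This completes the proof of Theorem \ref{main}.\qed

\section{A finite test and examples}\label{s.test}

Supersymmetry can be decided by the algorithm of \cite[\S6]{Gai25}, which first performs a sequence of transitions. The dimension function allows us to write down a sufficient set of inequalities directly.

\begin{Corollary}\label{C.test}
Let $n,w\geq1$. A bow diagram is supersymmetric if and only if $R(i,j)\geq0$ at the $nw$ points satisfying
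\[
-n<i\leq0,\qquad 0\leq N+nj-wi<nw .
\]
\end{Corollary}

\begin{proof}
By periodicity it suffices to consider these $n$ columns. Fix $i$ and let $j$ run through a residue class modulo $w$. The successive differences \eqref{shift} of $R$ increase by $nw$ at each step. So the minimum is attained at the unique $j$ in the class for which this difference lies in $[0,nw)$.
\end{proof}

The same $nw$ values determine $p$. Formula \eqref{k} then gives $k$, and Steps 2 and 3 give a brane diagram and a point of $\M_{0,0}$.

\begin{Example}
Let $n=w=1$ and $d=v_0-v_1$, so that $N=-d$. The only point to test is $(0,d)$, where \eqref{shift} gives $R(0,d)=v_0-\frac12d(d+1)$. Thus $\M_{0,0}\neq\varnothing$ if and only if $v_0+v_1\geq(v_0-v_1)^2$. Compare \cite[\S2.3]{GR24}.
\end{Example}

\begin{Example}
Take $n=w=2$ and the diagram $0\bigcirc1\bigcirc3\times1\times0$, with the dimension $3$ at the origin. Here $N=-3$, and $R$ vanishes at the four test points $(-1,1)$, $(-1,2)$, $(0,2)$, $(0,3)$. We find $p=q=0$ and $(k_{-1},k_0)=(1,2)$, while $y_{-1}=y_0=0$. Step 2 joins $e_{-1}$ to $x_1$, and joins $e_0$ to both $x_1$ and $x_2$. The modules \eqref{module} on the three non-zero segments are $J_1$, $J_2\oplus J_1$ and $J_1$. If $3$ is replaced by $4$, then $R(-1,1)=-1$ and all the bow varieties are empty.
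\end{Example}

\end{document}
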